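\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{A div--curl proof of the rigidity of\\
nematic liquid crystal flow on $\Sp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Wang and Xu states that the nematic liquid crystal flow on $\Sp$
converges exponentially in $L^2$ to a steady state once the velocity is small
and the director is almost holomorphic or almost anti-holomorphic. We give a
short proof, with no bubbling analysis, by computing the divergence and curl
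of three ordinary vector fields. The theorem also asserts that the velocity
tends to zero in $H^1$, which the original argument gives only along a
sequence of times. We prove this assertion separately, with an exponential rate.
\end{abstract}

\section{Introduction}

In the theory of Ericksen \cite{E} and Leslie \cite{Le}, a nematic liquid
crystal is described by a velocity $u$, a pressure $P$ and a unit vector
$d\in\R^3$, the director. Lin's simplified form of their equations \cite{Lin} is
\begin{equation}\label{flow}
\begin{cases}
u_t+D_uu+\nabla P=\Delta u-\nabla d\,\Delta d,\\
\dv u=0,\\
d_t+u\cdot\nabla d=\tau,\qquad \tau:=\Delta d+|\nabla d|^2d.
\end{cases}
\end{equation}
Our domain is the round unit sphere $\Sp$. Thus $u$ is a tangent vector field,
$D$ is the covariant derivative, $\Delta u=-D^*Du$, and
$\nabla d\,\Delta d=\sum_{a=1}^3\nabla d^a\Delta d^a$. The tension field $\tau$
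is orthogonal to $d$.

Global weak solutions in two dimensions were constructed by Lin, Lin and Wang
\cite{LLW}; for uniqueness see \cite{LW}. On the sphere the result reads as
follows \cite[Theorem 1.1]{WX}.

\begin{theorem}\label{exist}
Let $u_0\in L^2(\Sp,T\Sp)$ be divergence free and let $d_0\in H^1(\Sp,\Sp)$.
Then \eqref{flow} has a global weak solution with these initial data which is
smooth for all $t>0$ outside a finite set of singular times.
\end{theorem}

The solution is built by restarting the flow from its weak limit at each
singular time. Accordingly, $t\mapsto(u,d)\in L^2\times H^1$ is weakly
continuous, and is strongly continuous from the right. The condition
$\int u_0=0$ imposed in \cite{WX} is automatic, since
$\int u_0\cdot\nabla x^a=0$.

Wang and Xu \cite{WX} found a condition under which this solution has a unique
limit as $t\to\infty$, even though its energy may concentrate. Their main
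result is Theorem \ref{main} below. It has a counterpart for the general
Ericksen--Leslie system, due to Huang and Qu \cite{HQ}. The proof in \cite{WX}
has two substantial inputs. The first is Topping's inequality \cite{T}, which
bounds a small $\p$-energy by $\int|\tau|^2$; see \cite{Wa} for later
developments. Topping proved it with Riesz potentials. The shortest earlier
proof that we know is that of Liu and Yang \cite{LY}, who use a Bochner formula
on the pull-back bundle, the sign of the bisectional curvature of the target,
and a Sobolev inequality. The second input is the bubble decomposition at
infinite time, with its energy identity and the quantization of the energy of
harmonic spheres.

Our purpose is to do without both. We regard the $\p$-derivative of $d$, written
as in Belavin and Polyakov \cite{BP}, as three ordinary vector fields on $\Sp$.
Their divergence and curl take one line each to compute, and the usual
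div--curl identity then gives Topping's inequality with no pull-back connection
or target curvature. The same identity gives the Poincar\'e inequality for $u$.
These vector fields also pass to weak limits. This identifies the limit map and
the energy lost at infinity, so no bubble has to be extracted.

Several ingredients are borrowed. The two first-order formulas are extrinsic
forms of known K\"ahler identities; see \cite[Lemma 2.1]{HLS}. Absorbing the
quartic term by a Sobolev inequality is the idea of \cite{LY}. The Lyapunov
function and the estimate of $d_t$ in $L^1$ come from \cite{WX}, which follows
\cite{T}.

One clause of the theorem needs separate treatment, namely that $u(t)\to0$ in
$H^1$. The argument in \cite{WX} shows that $\|u(t)\|_{L^2}\to0$ and that
$\|Du(t)\|_{L^2}$ is integrable in time. This gives convergence in $H^1$ along
a sequence of times, and we know of no earlier proof of the full clause when
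energy concentrates. Our proof of it is longer than that of the rest of the
theorem. It supplies a missing step, and none of the other conclusions depends
on it.

The short proof, which covers everything that the original argument
establishes, is in \S2. The remaining clause is proved in \S3.

\section{Convergence in $L^2(\Sp)$}

We write $\|\cdot\|$ for the norm of $L^2(\Sp)$ and $\|\cdot\|_p$ for that of
$L^p(\Sp)$. Integrals without a domain are over $\Sp$. Constants $C$ depend at
most on the initial energy. Pointwise computations use a positive orthonormal
frame $e_1,e_2$ with $De_i=0$ at the point in question, and $\p_i$ denotes the
derivative along $e_i$.

For a tangent field $X=X_1e_1+X_2e_2$, put $X^\perp=X_1e_2-X_2e_1$ and
$\curl X=\p_1X_2-\p_2X_1$. Let $\nabla X$ be the gradient of $X$ as an
$\R^3$-valued function, so that $|\nabla X|^2=|DX|^2+|X|^2$. On the unit sphere
one has the classical identity
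\begin{equation}\label{lap}
\Delta X=\nabla\dv X+(\nabla\curl X)^\perp+X,
\end{equation}
and integrating it against $X$ gives
\begin{equation}\label{hodge}
\|\nabla X\|^2=\|\dv X\|^2+\|\curl X\|^2.
\end{equation}

For $d\in H^1(\Sp,\Sp)$ let $J=d\cdot(\p_1d\times\p_2d)$, so that
$\int J=4\pi\deg d$. The Dirichlet energy and its two parts are
\[
E(d)=\tfrac12\|\nabla d\|^2,\qquad
2E_\p(d)=E(d)+4\pi\deg d,\qquad
2E_{\bar\p}(d)=E(d)-4\pi\deg d.
\]

\begin{theorem}[{\cite[Theorem 2.1]{WX}}]\label{main}
There is an absolute constant $\epsilon_0>0$ with the following property.
Suppose that the solution in Theorem \ref{exist} satisfies
\[
\tfrac12\|u(T_0)\|^2+2\min\{E_\p(d(T_0)),E_{\bar\p}(d(T_0))\}\le\epsilon_0
\]
at some time $T_0\ge0$. Then there are a smooth harmonic map
$d_\infty:\Sp\to\Sp$, an integer $k\ge0$ and constants $C_1,C_2>0$ such that:
\begin{itemize}
\item[(i)] as $t\to\infty$, $d(t)\to d_\infty$ weakly in $H^1$ and strongly in
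$L^2$, and $u(t)\to0$ strongly in $H^1$;
\item[(ii)] $\|u(t)\|+\|d(t)-d_\infty\|\le C_1e^{-C_2t}$ for $t\ge T_0$;
\item[(iii)] $|E(d(t))-E(d_\infty)-4\pi k|\le C_1e^{-C_2t}$ for $t\ge T_0$.
\end{itemize}
\end{theorem}

The proof uses the quantities
\[
\alpha_1=\p_1d-d\times\p_2d,\qquad
\alpha_2=\p_2d+d\times\p_1d=d\times\alpha_1.
\]
For $a=1,2,3$, the expression $\alpha^a=\alpha_1^ae_1+\alpha_2^ae_2$ does not
depend on the frame. So $\alpha=(\alpha^1,\alpha^2,\alpha^3)$ is a triple of
tangent vector fields. Expanding the squares gives
\begin{equation}\label{bog}
\tfrac12|\alpha|^2=|\nabla d|^2+2J,\qquad
\tfrac14\|\alpha\|^2=E(d)+4\pi\deg d=2E_\p(d).
\end{equation}
The map $d\mapsto\alpha$ takes weakly convergent sequences in $H^1(\Sp,\Sp)$ to
weakly convergent sequences in $L^2$, because the undifferentiated factor is
bounded and converges strongly.

We set $\epsilon_0=1/(2C_L)$, where $C_L$ is the constant in Ladyzhenskaya's
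inequality $\|f\|_4^4\le C_L\|f\|^2(\|f\|^2+\|\nabla f\|^2)$ for functions on
$\Sp$. The first lemma contains Topping's inequality.

\begin{lemma}\label{key}
If $d:\Sp\to\Sp$ is smooth and $\frac14\|\alpha\|^2\le\epsilon_0$, then
\[
\|\alpha\|^2\le\|\nabla\alpha\|^2\le4\|\tau\|^2.
\]
\end{lemma}

\begin{proof}
By the product rule and \eqref{bog},
\begin{equation}\label{divcurl}
\begin{aligned}
\dv\alpha&=\Delta d-2\,\p_1d\times\p_2d=\tau-\tfrac12|\alpha|^2d,\\
\curl\alpha&=\dv(d\times\nabla d)=d\times\tau.
\end{aligned}
\end{equation}
Insert this in \eqref{hodge}, recall that $\tau\perp d$, and apply
Ladyzhenskaya's inequality to $|\alpha|$:
\[
\|\nabla\alpha\|^2=2\|\tau\|^2+\tfrac14\|\alpha\|_4^4
\le2\|\tau\|^2+\tfrac12\|\nabla\alpha\|^2.\qedhere
\]
\end{proof}

The second lemma is the energy law. Along the flow put
\[
\cE=\tfrac12\|u\|^2+\tfrac14\|\alpha\|^2,\qquad \cD=\|Du\|^2+\|\tau\|^2.
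\]

\begin{lemma}\label{law}
Both $\frac12\|u\|^2+E(d)$ and $\cE$ are nonincreasing, and both have
derivative $-\cD$ at every regular time.
\end{lemma}

\begin{proof}
At regular times \eqref{flow} gives
\[
\frac{d}{dt}\frac{\|u\|^2}2=-\|Du\|^2-\int\tau\cdot(u\cdot\nabla d),\qquad
\frac{d}{dt}E(d)=-\|\tau\|^2+\int\tau\cdot(u\cdot\nabla d).
\]
Add these, and note that $\deg d$ is locally constant. At a singular time
neither quantity can jump upwards, by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The substitution $d\mapsto-d$ preserves \eqref{flow} and exchanges $E_\p$ with
$E_{\bar\p}$. We may therefore assume that $\cE(T_0)\le\epsilon_0$, and then
$\cE\le\epsilon_0$ from $T_0$ onwards. By \eqref{hodge},
$\|u\|^2+\|Du\|^2=\|\curl u\|^2\le2\|Du\|^2$, so $\|u\|\le\|Du\|$. Together with
Lemma \ref{key} this gives $\cE\le\cD$. Hence, by Lemma \ref{law},
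\begin{equation}\label{decay}
\int_t^\infty\cD\le\cE(t)\le\epsilon_0e^{-(t-T_0)},\qquad t\ge T_0.
\end{equation}

Next, $\|d_t\|_1\le\|\tau\|_1+\|u\|\,\|\nabla d\|\le C\cD^{1/2}$. Since $|d|=1$,
for $t'\ge t\ge T_0$ we obtain
\[
\|d(t')-d(t)\|^2\le2\|d(t')-d(t)\|_1
\le C\sum_{j=0}^\infty\Big(\int_{t+j}^{t+j+1}\cD\Big)^{1/2}
\le Ce^{-(t-T_0)/2}.
\]
Thus $d(t)$ converges in $L^2$ to a map $d_\infty$, and (ii) holds with
$C_2=\frac14$. The energy is bounded, so the convergence is also weak in $H^1$.

Since $\|\alpha(t)\|\to0$, the fields $\alpha$ associated with $d_\infty$
vanish. Taking their curl gives $\dv(d_\infty\times\nabla d_\infty)=0$, which is
the weak harmonic map equation. Weakly harmonic $H^1$ maps from a surface to a
sphere are smooth \cite{H}, so $d_\infty$ is smooth.

Let $n$ be the degree of $d(t)$ after the last singular time, and put
$k=\deg d_\infty-n\in\mathbb Z$. Applying \eqref{bog} to $d(t)$ and to
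$d_\infty$, we find for all such $t$ that
\[
E(d(t))-E(d_\infty)-4\pi k=\tfrac14\|\alpha(t)\|^2.
\]
With \eqref{decay} this proves (iii), after enlarging $C_1$ to cover a bounded
time interval. Lower semicontinuity of $E$ gives $k\ge0$. All that remains is
the convergence of $u$ in $H^1$, which follows from Theorem \ref{H1} below.
\end{proof}

\section{Convergence of the velocity in $H^1(\Sp)$}

We keep the assumption $\cE(T_0)\le\epsilon_0$ and consider only times later
than $T_0$ and all singular times.

\begin{theorem}\label{H1}
For all sufficiently large $t$,
\[
\|u(t)\|_{H^1}^2\le C\cE(t-2)\le Ce^{-(t-T_0)}.
\]
\end{theorem}

The energy of $d$ may concentrate as $t\to\infty$, so the usual parabolic
regularity estimates are not uniform. Instead we repeat the energy estimate
with a weight made from a backward heat kernel, in the manner of Struwe
\cite{St}. The useful fact is that the elastic force is, up to a gradient, a
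sum of Jacobians of $\alpha$ and $d$. For the harmonic map flow, related bounds
are proved in \cite{SW,HLS}.

We use the following standard tools. The Leray projection $\PP$ is bounded on
$L^p$ for $1<p<\infty$, and commutes with $\Delta$ by \eqref{lap}. On functions
and on tangent fields, $e^{\sigma\Delta}$ is a contraction of $L^\infty$, and
\begin{equation}\label{heat}
\|\nabla^je^{\sigma\Delta}X\|_q\le C\sigma^{-\frac j2-\frac1p+\frac1q}\|X\|_p
\quad(j=0,1,\ \ 1\le p\le q\le\infty,\ \ 0<\sigma\le1).
\end{equation}
Hardy's inequalities say that $g\mapsto s^{-1}\int_0^sg$ and
$g\mapsto\int_s^\infty g(\sigma)\,d\sigma/\sigma$ are bounded on $L^2(0,\infty)$.

Finally, let $\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g$. The form $\int\psi\{f,g\}$ is
alternating in its three smooth arguments. If $B$ is $\Sp$, or a disc of radius
at most $1$ containing the support of $\psi$, then
\begin{equation}\label{jac}
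\Big|\int\psi\{f,g\}\Big|\le C[\psi]\,\|\nabla f\|_{B}\|\nabla g\|_{B},\qquad
[\psi]:=\sup_{x,r}\frac1r\int_{B_r(x)}|\nabla\psi|\le C\|\nabla\psi\|,
\end{equation}
where $\|\cdot\|_B$ is the norm of $L^2(B)$. In the plane this is the Hardy
space estimate for Jacobians \cite{CLMS} combined with duality \cite{FS}, since
$[\psi]$ bounds the BMO seminorm. For a disc, extend $f$ and $g$ to the plane
with comparable Dirichlet integrals. For $\Sp$, subtract the mean of $\psi$,
after which $\|\psi\|\le C[\psi]$, and use a partition of unity.

Define $S_{ij}=\alpha_i\cdot\p_jd-\frac12|\alpha|^2\delta_{ij}$ and
$S:DX=\sum S_{ij}D_iX_j$. Let $X^b$ and $\beta^{ab}$, $b=1,2,3$, be the
Cartesian components of $X$ and of $(\alpha^a)^\perp$. Then $|\beta|=|\alpha|$
and $|\nabla\beta|=|\nabla\alpha|$. The last identity in the next lemma is a
form of the Bochner formula of \cite{LY,SW}.

\begin{lemma}\label{ident}
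We have $|S|\le C|\alpha||\nabla d|$ and $|S|\le C|\nabla\alpha|$. Moreover,
\begin{gather}
S:DX=\sum_{a,b}\beta^{ab}\{X^b,d^a\}
\quad\text{for every tangent field }X,\label{Sjac}\\
u_t-\Delta u=-\PP(D_uu+\dv S),\label{ueq}\\
(\p_t+u\cdot\nabla-\Delta)|\alpha|^2+2|\nabla\alpha|^2
=\tfrac12|\alpha|^4-4S:Du.\label{aeq}
\end{gather}
\end{lemma}

\begin{proof}
The matrix $\alpha_i\cdot\p_jd=\p_id\cdot\p_jd+J\delta_{ij}$ has trace
$\frac12|\alpha|^2$. It also equals $-d\cdot\p_j\alpha_i$, since
$\alpha_i\perp d$. This gives both bounds. It also shows that $\dv S$ and
$\nabla d\,\Delta d$ differ by a gradient, which is \eqref{ueq}. Both sides of
\eqref{Sjac} are equal to
\[
\alpha_1\cdot(\p_2d\,D_1X_2-\p_1d\,D_2X_2)
-\alpha_2\cdot(\p_2d\,D_1X_1-\p_1d\,D_2X_1).
\]
Differentiating \eqref{bog} along the flow gives
\[
\tfrac14(\p_t+u\cdot\nabla)|\alpha|^2
=\alpha\cdot(\p_t+D_u)\nabla d=\alpha\cdot\nabla\tau-S:Du.
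\]
By \eqref{divcurl} and $\alpha_2=d\times\alpha_1$,
\[
\alpha\cdot\nabla\dv\alpha=\alpha\cdot\nabla\tau-\tfrac14|\alpha|^4,\qquad
\alpha\cdot(\nabla\curl\alpha)^\perp=\alpha\cdot\nabla\tau.
\]
So \eqref{lap} gives
$\Delta|\alpha|^2=4\alpha\cdot\nabla\tau-\frac12|\alpha|^4+2|\nabla\alpha|^2$,
and \eqref{aeq} follows.
\end{proof}

From now on we fix a large time $t_2$ and write
\[
\kappa=\cE(t_2-2),\qquad I=[t_2-1,t_2),\qquad s=t_2-t.
\]
No constant will depend on $t_2$.

\begin{lemma}\label{sup}
$\int_I(\|u\|_\infty^2+\|d_t\|^2)\,dt\le C\kappa$.
\end{lemma}

\begin{proof}
It suffices to bound the first term. Let $F$ be the right side of \eqref{ueq},
and write $u=(\nabla\zeta)^\perp$. For divergence free $X$, \eqref{Sjac},
\eqref{jac} and Lemma \ref{key} give
\[
\int F\cdot X=\int S:DX+\sum_b\int u^b\{\zeta,X^b\}\le C[X]\,\cD^{1/2}.
\]
Take $X=\int_0^1e^{\sigma\Delta/2}\PP e^{\sigma\Delta/2}\xi_\sigma\,d\sigma$,
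where $\xi_\sigma$ is a smooth field, piecewise constant in $\sigma$, with
$\|\xi_\sigma\|_1\le1$. H\"older's inequality and \eqref{heat}, with
$q=\frac43$ and $q=4$, show that
\[
\int_{B_r(x)}|\nabla X|\le
C\int_0^\infty\min\{r^{1/2}\sigma^{-3/4},\,r^{3/2}\sigma^{-5/4}\}\,d\sigma\le Cr.
\]
Put $m(\sigma,t)=\|e^{\sigma\Delta}F(t)\|_\infty$. Taking the supremum over
$\xi$, we obtain $\int_0^1m(\sigma,t)\,d\sigma\le C\cD(t)^{1/2}$.
Duhamel's formula gives
\[
\|u(t)\|_\infty\le C\|u(t-1)\|+\int_0^1m(\sigma,t-\sigma)\,d\sigma.
\]
Test the last term against $0\le\varphi\in L^2(I)$, extended by zero. Since $m$
is nonincreasing in $\sigma$, the result is
\[
\int_{t_2-2}^{t_2}\int_0^1m(\sigma,t)\varphi(t+\sigma)\,d\sigma\,dt
\le C\int_{t_2-2}^{t_2}\cD^{1/2}M\varphi\,dt
\le C\kappa^{1/2}\|\varphi\|_{L^2(I)},
\]
where $M$ is the Hardy--Littlewood maximal operator.
\end{proof}

We can now define the weight. With $|x-z|$ the distance in $\R^3$, let
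\begin{gather*}
\nu=\tfrac12|\nabla d(t_2)|^2+\int_I(2|d_t|^2+|d_t||\tau|)\,dt,\\
W(x,t)=\int G\,\nu(z)\,dz,\qquad G=\frac{e^s}{s}\,e^{-|x-z|^2/4s}.
\end{gather*}
Lemma \ref{sup} gives $\int\nu\le C$. The function $q=|x-z|^2$ satisfies
$\Delta q=4-2q$ and $|\nabla q|^2=4q-q^2$, so
$(\p_t+\Delta)G=-(1-q/4s)^2G$. The first inequality below follows from this.
The others follow from the formula for $G$, with Cauchy--Schwarz for the last:
\begin{equation}\label{W}
(\p_t+\Delta)W\le0,\qquad\int W\le C,\qquad W\le\frac Cs,\qquad
|\nabla W|\le\frac{C\sqrt W}{s}.
\end{equation}
The weighted energy and dissipation of $\alpha$ are
\[
y(t)=\int W|\alpha|^2,\qquad\mu(t)=\int W|\nabla\alpha|^2.
\]

\begin{lemma}\label{weighted}
There is a function $\gamma\ge0$ with $\int_I\gamma^2\,dt\le C$ such that, for
$t\in I$, $0<\eta\le1$ and every smooth tangent field $X$,
\begin{align}
\Big|\int S:DX\Big|&\le C\sqrt\mu\,\big(\sqrt s\,\|DX\|+\|X\|\big),\label{high}\\
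\int W|\alpha|^4&\le C(sy)^{1/4}(\mu+y/s),\label{quartic}\\
\Big|\int W\,S:DX\Big|&\le
C\|\nabla X\|_\infty\big(\eta\sqrt\mu+\eta^{-1}\gamma\sqrt y\big).\label{low}
\end{align}
\end{lemma}

\begin{proof}
We first show that every disc $B$ of radius $\sqrt s$ satisfies
\begin{equation}\label{local}
\|\nabla d(t)\|_B^2\le Cs\inf_BW(\cdot,t).
\end{equation}
Fix $t$ and $x\in B$. For $t\le t'\le t_2$ let
$\varphi(z,t')=\exp\big(-|x-z|^2/(3s+t'-t)\big)$. Since
$|\nabla\varphi|^2\le4\varphi\,\p_{t'}\varphi$, Young's inequality gives
\begin{align*}
\frac{d}{dt'}\int\tfrac12\varphi|\nabla d|^2
&=\int\Big(\tfrac12\p_{t'}\varphi\,|\nabla d|^2
-d_t\cdot(\nabla\varphi\cdot\nabla d)-\varphi\,d_t\cdot\tau\Big)\\
&\ge-\int\varphi\,(2|d_t|^2+|d_t||\tau|).
\end{align*}
Integrate over $[t,t_2]$. We have $\varphi\le e^{-|x-z|^2/4s}$ throughout, and
$\varphi(\cdot,t)\ge e^{-4/3}$ on $B$. This proves \eqref{local}.

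Cover $\Sp$ by such discs with bounded overlap, and choose a subordinate
partition of unity with $|\nabla\chi_B|\le C/\sqrt s$. By \eqref{Sjac},
\eqref{jac} and \eqref{local},
\[
\Big|\int S:D(\chi_BX)\Big|
\le C\|\nabla(\chi_BX)\|\Big(s\int_BW|\nabla\alpha|^2\Big)^{1/2}.
\]
Summing with Cauchy--Schwarz gives \eqref{high}.

For $x,x'\in B$ we have $e^{-|x-z|^2/4s}\le Ce^{-|x'-z|^2/8s}$. Hence
$s\sup_BW\le C(s\inf_BW)^{1/2}$, by Cauchy--Schwarz. Also
$\|\alpha\|_B\le C(s\inf_BW)^{1/2}$ by \eqref{local}. It follows that
\[
\|\alpha\|_B\sup_BW\le C\inf_BW,\qquad \|\alpha\|_B^4\le Csy.
\]
Ladyzhenskaya's inequality on $B$ now yields
\begin{align*}
\int_BW|\alpha|^4
&\le C\sup_BW\,\|\alpha\|_B^2\int_B\big(|\nabla\alpha|^2+|\alpha|^2/s\big)\\
&\le C(sy)^{1/4}\int_BW\big(|\nabla\alpha|^2+|\alpha|^2/s\big),
\end{align*}
and summing gives \eqref{quartic}.

For \eqref{low}, put $\bar d=e^{s\Delta}d(t_2)$ and
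$\gamma=\|\nabla\bar d\|_\infty+\|d-\bar d\|/s$. The function
$g(\sigma)=\|\Delta e^{\sigma\Delta/2}d(t_2)\|$ satisfies
$\int_0^\infty g^2=\|\nabla d(t_2)\|^2$. Integrating
$\p_\sigma e^{\sigma\Delta}d(t_2)$ and using \eqref{heat}, we find
\[
\gamma\le C+C\int_s^1g(\sigma)\frac{d\sigma}\sigma
+\frac1s\int_0^s\big(g(\sigma)+\|d_t(t_2-\sigma)\|\big)\,d\sigma.
\]
Thus $\int_I\gamma^2\le C$, by Hardy's inequalities and Lemma \ref{sup}.
By \eqref{Sjac},
\[
\int W\,S:DX=\sum_{a,b}\int\Big(W\beta^{ab}\{X^b,\bar d^a\}
+(d^a-\bar d^a)\{W\beta^{ab},X^b\}\Big).
\]
By \eqref{W}, this has modulus at most
$C\|\nabla X\|_\infty\gamma(\sqrt y+\sqrt{s\mu})$, which proves \eqref{low} when
$\gamma\sqrt s\le\eta$. When $\gamma\sqrt s>\eta$, use instead
\[
\int W|S|\le C\|W\alpha\|\,\|\nabla d\|\le C\sqrt{y/s}
\le C\eta^{-1}\gamma\sqrt y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{H1}]
By \eqref{decay} there is $t_1\in[t_2-1,t_2-\frac12]$ with
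$\|Du(t_1)\|^2\le2\kappa$. By \eqref{W}, $y(t_1)\le C\kappa$. For
$t_1\le t<t_2$ put
\[
Z(t)=\kappa+\int_{t_1}^t\mu.
\]
Let $\Lambda\ge2$ be a parameter; only constants written $C_\Lambda$ will depend
on it. We split $u=w+v$ into the smooth divergence free solutions of the linear
problems
\begin{align}
w_t-\Delta w+\frac\Lambda sw&=-\PP(D_uw+\dv S),&w(t_1)&=0,\label{weq}\\
v_t-\Delta v&=R:=\frac\Lambda sw-\PP D_uv,&v(t_1)&=u(t_1).\label{veq}
\end{align}
We estimate the contributions of $w$ and $v$ to the last term of \eqref{aeq}.

\medskip\noindent\emph{Step 1: the part $w$.}
Test \eqref{weq} with $w/s$. By \eqref{high},
\[
\frac d{dt}\frac{\|w\|^2}{2s}+\frac{\|Dw\|^2}s
+\Big(\Lambda-\frac12\Big)\frac{\|w\|^2}{s^2}
\le C\sqrt\mu\,\Big(\frac{\|Dw\|}{\sqrt s}+\frac{\|w\|}s\Big).
\]
Therefore
\begin{equation}\label{wbound}
\frac{\|w\|^2}s+\int_{t_1}^t\Big(\frac{\|Dw\|^2}s
+\Lambda\frac{\|w\|^2}{s^2}\Big)\le CZ(t).
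\end{equation}
Next test \eqref{weq} with $Ww$. Write $\PP(Ww)=Ww-\nabla p$, where
$\Delta p=w\cdot\nabla W$. Since $(\p_t+\Delta)W\le0$, discarding nonnegative
terms on the left gives
\[
\frac12\frac d{dt}\int W|w|^2-\int W\,S:Dw
\le\int|S||\nabla W||w|-\int S:D\nabla p+\|D_uw\|\,\|Ww\|.
\]
By \eqref{hodge} and \eqref{W},
$\sqrt s\,\|D\nabla p\|+\|\nabla p\|\le C\|w\|/s$. So, by
$|S|\le C|\nabla\alpha|$, \eqref{W} and \eqref{high}, the right side is at most
$C(\sqrt\mu+\|u\|_\infty\|Dw\|)\|w\|/s$. Integrate, and use \eqref{wbound} and
Lemma \ref{sup}:
\begin{equation}\label{wpart}
-\int_{t_1}^t\int W\,S:Dw\le C(\Lambda^{-1/2}+\kappa^{1/2})Z(t).
\end{equation}

\medskip\noindent\emph{Step 2: the part $v$.}
Testing \eqref{veq} with $-\Delta v$ gives
\[
\frac d{dt}\|Dv\|^2+\|\Delta v\|^2\le\|R\|^2
\le2\Lambda^2\frac{\|w\|^2}{s^2}+2\|u\|_\infty^2\|Dv\|^2.
\]
By Gronwall's inequality, Lemma \ref{sup} and \eqref{wbound},
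\begin{equation}\label{vbound}
\|Dv(t)\|^2+\int_{t_1}^t\big(\|\Delta v\|^2+\|R\|^2\big)\le C\Lambda Z(t).
\end{equation}
Let $\bar v=e^{\Lambda^{-2}s\Delta}v$. The spectral theorem gives
$\|D(v-\bar v)\|\le\Lambda^{-1}\sqrt s\,\|\Delta v\|$. Since
$\|WS\|\le C\sqrt{\mu/s}$,
\begin{equation}\label{vpart1}
\int_{t_1}^t\Big|\int W\,S:D(v-\bar v)\Big|\le C\Lambda^{-1/2}Z(t).
\end{equation}
For $t_1\le t'\le t$ we have
$\Lambda^{-2}(t_2-t')\le t-t'+\Lambda^{-2}s\le1$. So Duhamel's formula and
\eqref{heat} give
\[
\|\nabla\bar v(t)\|_\infty\le C\Lambda^2\Big(\|u(t_1)\|
+\int_{t_1}^t\frac{\|R(t')\|}{t_2-t'}\,dt'\Big).
\]
Hardy's inequality, applied with $R$ set to zero after time $t$, and
\eqref{vbound} yield $\int_{t_1}^t\|\nabla\bar v\|_\infty^2\le C\Lambda^5Z(t)$.
Now \eqref{low} with $\eta=\Lambda^{-3}$ and Young's inequality give
\begin{equation}\label{vpart2}
\int_{t_1}^t\Big|\int W\,S:D\bar v\Big|
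\le C\Lambda^{-1/2}Z(t)+C_\Lambda\int_{t_1}^t\gamma^2y.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
By \eqref{quartic} there is $c_0>0$ such that
$\int W|\alpha|^4\le\mu+s^{-3/4}y$ whenever $y\le c_0$. For large $t_2$ we have
$y(t_1)<c_0$. As long as $y\le c_0$, testing \eqref{aeq} with $W$ gives
\[
y'+\mu\le\big(s^{-3/4}+2\|u\|_\infty^2\big)y-4\int W\,S:Du.
\]
Here the transport term was bounded by
$2\|u\|_\infty\sqrt{y\mu}\le\frac12\mu+2\|u\|_\infty^2y$. Integrate, and insert
\eqref{wpart}, \eqref{vpart1} and \eqref{vpart2}:
\[
y+Z\le C\kappa+C(\Lambda^{-1/2}+\kappa^{1/2})Z
+C_\Lambda\int_{t_1}^t\big(s^{-3/4}+\|u\|_\infty^2+\gamma^2\big)y.
\]
Fix $\Lambda$ so that $C\Lambda^{-1/2}\le\frac14$. For large $t_2$ also
$C\kappa^{1/2}\le\frac14$, so the term in $Z$ on the right can be absorbed. The
coefficient of $y$ in the last integral is bounded in $L^1(I)$. Gronwall's
inequality therefore gives $y+Z\le C_\Lambda\kappa$. For large $t_2$ this is
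less than $c_0$, so by continuity the bound holds on all of $[t_1,t_2)$.

By \eqref{wbound}, $w(t)\to0$ in $L^2$ as $t\uparrow t_2$, and so
$v(t)\to u(t_2)$ in $L^2$. Hence \eqref{vbound} and lower semicontinuity give
$\|Du(t_2)\|^2\le C_\Lambda\kappa$. Since $\|u\|\le\|Du\|$, this proves
Theorem \ref{H1}, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
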